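\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[Ergodicity without center bunching]{Ergodicity of Partially Hyperbolic Endomorphisms without Center Bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for smooth, volume-preserving, weakly partially hyperbolic endomorphisms in dimension three, essential accessibility implies ergodicity. Neither center bunching nor a constant Jacobian is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The argument of Hopf \cite{Hopf} and Anosov \cite{Anosov} proves ergodicity by carrying an invariant set along stable and unstable manifolds. For a partially hyperbolic system these manifolds miss the center direction. Pugh and Shub conjectured that accessibility makes up for this: every essentially accessible, volume-preserving, partially hyperbolic system should be ergodic \cite{PS96,PS00}.

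Burns and Wilkinson proved the conjecture for diffeomorphisms that are center bunched \cite{BW10}; see also \cite{RHRHU}. Center bunching makes the holonomies Lipschitz along the center, which allows density points to be moved along the leaves. It is automatic when the center has dimension one. In center dimension two it is a real restriction, since the holonomies may be only H\"older, and the conjecture is open.

Hammerlindl and Tyler extended the theorem of Burns and Wilkinson to center bunched endomorphisms with constant Jacobian \cite{HT}. Their work began with \emph{weakly} partially hyperbolic endomorphisms, which have no stable bundle. In this paper we remove both extra hypotheses for such maps in dimension three. We state the results first and give the definitions afterwards.

\begin{theo}[Main]\label{main}
Let $f$ be a $C^\infty$, volume-preserving, weakly partially hyperbolic endomorphism of a closed three-manifold. If $f$ is essentially accessible, then $f$ is ergodic.
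\end{theo}

A partially hyperbolic endomorphism of a three-manifold that does have a stable bundle has one-dimensional center, so \cite[Theorem 1.1]{HT} applies to it. Together, the two theorems give the following.

\begin{cor}
In dimension three, every essentially accessible $C^\infty$ partially hyperbolic endomorphism with constant Jacobian is ergodic, whether or not it has a stable bundle.
\end{cor}

All but the last step of the proof works for an unstable bundle of any dimension.

\begin{theo}\label{second}
Let $f\colon M\to M$ be a $C^\infty$, volume-preserving, essentially accessible, weakly partially hyperbolic endomorphism with $\dim E^c\le 2$. If $f$ is not ergodic, then there is an open set $O'\ne M$ of full measure with $f(O')\subset O'$ on which all unstable manifolds are tangent to one $C^1$ foliation of codimension one. In particular, $f$ is ergodic if the iterated preimages of every point are dense.
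\end{theo}

As an example, consider
\[
 f(x,y)=(dx,\,g_x(y)) \quad\text{on}\quad \mathbb{T}^1\times\mathbb{T}^2,
\]
where $d\ge2$ and $g_x$ is a smooth family of area-preserving diffeomorphisms with $\|Dg_x\|<d$. If $g_0$ has a fixed point with an eigenvalue larger than $\sqrt d$, then $f$ is not center bunched. Theorem \ref{main} applies to all of these maps.

Earlier results on ergodicity without center bunching make assumptions on the center dynamics, as in \cite{BDP}, or concern generic or dense sets of systems \cite{ABW,ACW}. Recent work of Cooper on two-dimensional centers \cite{Cooper} and of Andersson on endomorphisms \cite{And} uses expansion on average or positive Lyapunov exponents. Accessibility and ergodicity of endomorphisms with one-dimensional center are studied in \cite{He,MU}. To our knowledge, Theorem \ref{main} is the first to settle the conjecture for a class of systems defined only by dimensions and smoothness in which center bunching can fail.

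We do not prove the conjecture in general. Our method needs several unstable manifolds through a point, so it says nothing new about diffeomorphisms. It does not reach centers of dimension three or more, and it uses more than two derivatives.

\subsection{Definitions}
Let $M$ be a closed connected manifold with a smooth probability measure $m$. An \emph{endomorphism} is a local diffeomorphism $f\colon M\to M$. It is \emph{volume-preserving} if $m(f^{-1}A)=m(A)$ for all measurable $A$. Let $M_f$ be the space of full orbits $\{x_j\}_{j\in\mathbb Z}$, with projection $\pi(\{x_j\})=x_0$. We say that $f$ is \emph{weakly partially hyperbolic} if the tangent bundle, pulled back to $M_f$, has a continuous invariant splitting $E^c\oplus E^u$ with $E^u\neq0$, and for some Riemannian metric
\[
 \|Df\,v^u\|>\max\{1,\|Df\,v^c\|\}
\]
for all unit vectors $v^u\in E^u$ and $v^c\in E^c$ over the same orbit. The center bundle depends only on $x_0$. The unstable bundle and the unstable manifolds depend on the past of $x_0$ as well.

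A \emph{$u$-path} is a concatenation of finitely many arcs in $M$, each lying in an unstable manifold. The past may change from one arc to the next. A set is \emph{saturated} if no $u$-path leaves it. The map is \emph{essentially accessible} if every measurable saturated set has zero or full measure.

\subsection{Proof outline}
Let $V(x)$ be the span of all unstable spaces at $x$. It is classical that there can be many of them \cite{Prz}, and their transversality is the basis of Tsujii's work on surface endomorphisms \cite{Tsu}. We show that an invariant set $A$ is preserved by the unstable holonomies of every past. If $V$ is the whole tangent space somewhere, an elliptic estimate shows that $A$ is trivial. If $V=E^u$, there is a single absolutely continuous foliation. The real case is that of a hyperplane field $V$, which at first is only H\"older.

We prove that $V$ is much more regular than the unstable bundles that span it. There are three unstable directions at some point, and each is smooth along its own leaves. This controls the symmetric part of the derivative of $V$ along itself, and Korn's identity controls the rest. Absolute continuity of the foliations controls the variation of $V$ in the transverse direction. Alternating these two estimates shows that $V$ has a continuous curvature.

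If the curvature is nonzero somewhere, then $A$ is trivial by a subelliptic version of the elliptic estimate. If it vanishes, then $V$ is integrable on an open set of full measure. Accessibility could still come from paths through the complement of this set. We exclude this by continuing a local first integral along every unstable arc. Here we approximate short unstable arcs by polynomials, an idea familiar from \cite{Jou,TZ}. Throughout, we obtain continuity from estimates on local averages in the manner of Campanato \cite{Cam}.

\section{Unstable foliations in the base manifold}

From now on $f$ is $C^\infty$, volume-preserving, weakly partially hyperbolic and essentially accessible. Put $n=\dim M$ and $k=\dim E^u$. We write $a\lesssim b$ for $a\le Cb$, where $C$ does not depend on the small scales in the argument.

Over a small ball $B\subset M$, the space of orbits is a product $B\times\Omega$ with $\Omega$ compact. We call $\omega\in\Omega$ a \emph{past}. It determines inverse branches $f_\omega^{-j}\colon B\to M$ and an unstable bundle $E_\omega$ on $B$, which is tangent to a foliation $\W_\omega$. A \emph{transversal} is a smooth disc of dimension $n-k$ transverse to every $E_\omega$. A \emph{box} is a ball with smooth coordinates $(t,y)\in\R^k\times\R^{n-k}$ whose slices $\{t=\text{const}\}$ are transversals. In a box, the plaques of $\W_\omega$ are graphs over $t$.

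We use the standard facts below, which hold uniformly in $\omega$ for some $0<\theta<1$. Their proofs involve only the inverse branches $f_\omega^{-j}$ and are the same as for diffeomorphisms; see \cite{BP74,HPS,PS72,PSW} and, for endomorphisms, \cite{Prz,QXZ}.

\begin{enumerate}[(U1)]
\item The plaques are $C^\infty$ with uniform bounds and depend continuously on the point and on $\omega$. Their $2$-jets are $\theta$-H\"older functions of the point. Every curve tangent to $E_\omega$ lies in a leaf of $\W_\omega$, and $f_\omega^{-j}$ contracts the leaves exponentially.
\item The holonomies of $\W_\omega$ between transversals are bi-H\"older and absolutely continuous, with positive H\"older Jacobians. Between two slices of a box at distance $\tau$, the Jacobian is $1+O(\tau)$.
\end{enumerate}

In a box, let $X$ be the vector field tangent to $E_\omega$ whose $t$-component is a given constant vector. We call $X$ an \emph{unstable field}. Its local flow $\Phi^\tau$ is bi-H\"older, with H\"older Jacobian $J\Phi^\tau=1+O(\tau)$. A measurable set is \emph{$u$-invariant} if it is invariant mod $0$ under all of these flows. For such a set $A$ we have $\int_A(\psi\circ\Phi^\tau\cdot J\Phi^\tau-\psi)\,dm=0$. Dividing by $\tau$ and letting $\tau\to0$ gives
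\begin{equation}\label{weak}
 \Big|\int_A X\psi\,dm\Big|\lesssim\int|\psi|\,dm
\end{equation}
for compactly supported $C^1$ functions $\psi$. This applies to $A=M$ as well, and $m$ may be replaced by Lebesgue measure in any chart.

The next lemma is the Hopf argument, in a form that holds for every past.

\begin{lemma}\label{hopf}
If $f^{-1}A=A$ mod $0$, then $A$ is $u$-invariant.
\end{lemma}

\begin{proof}
Put $u=1_A$. Fix a box, a $t$-component and a time. Let $\Phi_\omega$ be the corresponding flow map for the past $\omega$, on a small open set over which all integrals are taken. For an inverse branch $b$ of $f^N$, let $p_b$ be its Jacobian with respect to $m$. Since $f$ preserves $m$, we have $\sum_bp_b=1$ and $\sum_b\int p_b\cdot g\circ b\le\|g\|_{L^1}$ for $g\ge0$. Choose a past extending $b$ and call its flow map $\Phi_b$. By bounded distortion, $p_b\circ\Phi_b$ and $p_b$ are uniformly comparable.

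Let $\varphi$ be continuous. We have $u=u\circ b$ almost everywhere, and $b\circ\Phi_b$ is exponentially close to $b$. Hence
\[
 \sum_b\int p_b\,|u\circ\Phi_b-u|\le C\|u-\varphi\|_{L^1}+o(1)\qquad(N\to\infty).
\]
As $\varphi$ is arbitrary, the left side tends to $0$.

Now fix $\omega$, and let $b_0$ be its branch of length $N_0$. For branches $b$ of length $N$ extending $b_0$, put $q_b=p_b/p_{b_0}$. Then $\sum q_b=1$, and $q_b\circ\Phi_b$ is comparable to $q_b$ uniformly in $N_0$ and $N$. It follows that $\sum\int q_b|u-\varphi|\circ\Phi_b\lesssim\|u-\varphi\|_{L^1}$, and therefore
\[
 \int|u\circ\Phi_\omega-u|\le\sum_b\int q_b|u\circ\Phi_b-u|
 +C\|u-\varphi\|_{L^1}+\max_b\|\varphi\circ\Phi_b-\varphi\circ\Phi_\omega\|_\infty .
\]
Let $N\to\infty$, then $N_0\to\infty$, and finally $\varphi\to u$.
\end{proof}

\begin{lemma}\label{open}
A $u$-invariant set that has zero or full measure in some nonempty open set has zero or full measure in $M$. Every nonempty open set $O$ with $f(O)\subset O$ has full measure.
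\end{lemma}

\begin{proof}
Consider the points that have a neighborhood contained mod $0$ in a $u$-invariant set $A$. They form an open saturated set which is contained mod $0$ in $A$. If it is nonempty, it has full measure by essential accessibility. The same applies to $M\setminus A$. For the second claim, $O\subset f^{-1}O$ and the two sets have equal measure, so Lemma \ref{hopf} applies.
\end{proof}

Define $V(x)=\sum_\omega E_\omega(x)$, and let $v$ be the maximum of $\dim V(x)$. The set $O$ where the maximum is attained is open, and $V$ is a $\theta$-H\"older bundle on $O$. Since $Df\,V(x)\subset V(f(x))$, we have $f(O)\subset O$. So $O$ has full measure.

\begin{lemma}\label{three}
If $v>k$, then at some point of $O$ there are three distinct unstable spaces.
\end{lemma}

\begin{proof}
Almost every $x\in O$ has all its iterated preimages in $O$. Fix such an $x$ and a past $\omega$. At $f_\omega^{-j}(x)$ there are two distinct unstable spaces. Their images under $Df^j$ are distinct unstable spaces at $x$, and both converge to $E_\omega(x)$ as $j\to\infty$. So there are infinitely many.
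\end{proof}

\section{Proving the main theorem}

Assume that $\dim E^c\le2$, and fix a $u$-invariant set $A$. We state three results and deduce the theorems from them. The results are proved in the remaining sections.

\begin{prop}\label{full}
If $v=n$, then $A$ has zero or full measure.
\end{prop}

\begin{prop}\label{dich}
Suppose that $v=k+1=n-1$. Then either $A$ has zero or full measure, or the following holds. There are an open set $B_0\subset O$, a $C^{1+\beta}$ submersion $F_0\colon B_0\to\R$ with $\beta>0$ and $\ker dF_0=V$, and a Borel function $U\colon\R\to\{0,1\}$ such that $1_A=U\circ F_0$ almost everywhere on $B_0$.
\end{prop}

In the second case, let $O'$ be the set of points of $O$ near which $V$ is the kernel of a submersion with H\"older derivative. It is open and nonempty, and $f(O')\subset O'$. So it has full measure. On $O'$, the bundle $V$ is tangent to a $C^1$ foliation $\mathcal L$.

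A function $F$ on an open subset of $M$ is \emph{admissible} if:
\begin{enumerate}[(i)]
\item $F$ has a locally H\"older derivative, and $dF$ vanishes on $V$;
\item $1_A=U\circ F$ almost everywhere;
\item on every transversal, each point has a neighborhood with an area-preserving bi-H\"older parametrization $\Psi(\sigma,c)$ by a rectangle, such that $F(\Psi(\sigma,c))=c$.
\end{enumerate}
We allow $F$ to have critical points. In (iii) it is enough that the Jacobian of $\Psi$ be positive and H\"older, because $\sigma$ can then be reparametrized. Hence $F_0$ is admissible, and by (U2) property (iii) is preserved by unstable holonomies.

\begin{prop}\label{cont}
In the second case of Proposition \ref{dich}, suppose that $n=3$ or $O'=M$. Let $\gamma$ be a compact arc in an unstable plaque of a box, and let $F$ be admissible near an endpoint $p$ of $\gamma$. Then there is an admissible function on a neighborhood of $\gamma$ that agrees with $F$ near $p$.
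\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
Let $A$ be invariant. By Lemma \ref{hopf} it is $u$-invariant. If $v=k$, then all pasts give the same foliation of $M$, which is absolutely continuous. The union of the leaves in which $A$ has full measure is then saturated and equals $A$ mod $0$. So $A$ has zero or full measure. By Propositions \ref{full} and \ref{dich}, only the second case of Proposition \ref{dich} remains. We show that if $n=3$ or $O'=M$, then $A$ has zero or full measure in this case too. This proves both theorems, since dense preimages force $O'=M$.

Take a $u$-path that starts and ends in $B_0$. Divide it into arcs $\gamma_1,\dots,\gamma_j$, each lying in a box. Proposition \ref{cont} gives admissible functions $F_i$ near $\gamma_i$, with $F_i=F_{i-1}$ near the initial point of $\gamma_i$. Near the end of the path, $dF_j$ vanishes on $\ker dF_0$. So $F_j=\phi\circ F_0$ there, for a continuous function $\phi$ on an interval. By (ii), $U\circ\phi=U$ outside a null subset of that interval.

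Each $F_i$ is constant along every unstable arc in its domain. Thus every $u$-path with $j$ arcs uniformly close to $\gamma_1,\dots,\gamma_j$, running from $p$ to $q$, satisfies
\[
 F_0(p)=\phi(F_0(q)).
\]
The space of these paths is a separable metric space, so countably many such neighborhoods cover it. We obtain a single null set $Z\subset\R$ with the following property. If a $u$-path joins $p\in B_0$ to $q\in B_0$ and $F_0(q)\notin Z$, then $U(F_0(p))=U(F_0(q))$.

Let $A^*$ be the set of points that can be reached by a $u$-path from $\{p\in B_0:U(F_0(p))=1\}$. It is saturated, and it is analytic and hence measurable. By the property above, it agrees mod $0$ with $A$ on $B_0$. Essential accessibility shows that $A$ has zero or full measure in $B_0$, and Lemma \ref{open} completes the proof.
\end{proof}

\section{Regularity of the span}\label{sec:reg}

In this section $v=k+1=n-1$. Work near a point given by Lemma \ref{three}. Choose smooth coordinates $(x,z)\in\R^{n-1}\times\R$ in which $V$ is given by $dz=W\cdot dx$. The function $W$ is $\theta$-H\"older and takes values in $\R^{n-1}$.

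A quadratic form that vanishes on three distinct hyperplanes is zero. We can therefore choose finitely many unstable fields
\[
 X_i=(a_i,\;W\cdot a_i)
\]
such that, at every point of a small ball, the tensors $a_i\otimes a_i$ span the space of symmetric tensors on $\R^{n-1}$. In particular, the $a_i$ span $\R^{n-1}$. By (U1), both the velocity and the acceleration of the orbits of $X_i$ are $\theta$-H\"older functions of position.

For a point $p=(x_p,z_p)$, we use the sheared coordinates
\[
 y=x-x_p,\qquad \zeta=z-z_p-W(p)\cdot y,
\]
and put $W_p=W-W(p)$. In these coordinates $X_i=(a_i,W_p\cdot a_i)$. We call $\{\zeta=0\}$ the \emph{plane of $p$}. All estimates are uniform in $p$, on a ball that we shrink finitely many times.

\begin{prop}\label{reg}
There are $0<\alpha\le\theta$ and matrices $L_p$, continuous in $p$, such that
\[
 W_p(y,\zeta)=L_py+O\big(|y|^{1+\alpha}+|\zeta|^{(1+\alpha)/2}\big).
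\]
\end{prop}

\begin{proof}
For $\theta\le\beta<1$, put
\[
 \gamma(\beta)=\frac{\beta}{1+\beta-\theta/2},\qquad \beta'=\beta\Big(1+\frac\theta4\Big).
\]
Consider the statement
\begin{equation}\tag{$H_\beta$}
 |W_p(y,0)|\lesssim|y|^\beta,\qquad |W(x,z')-W(x,z)|\lesssim|z'-z|^{\gamma(\beta)} .
\end{equation}
It holds for $\beta=\theta$. After decreasing $\theta$ slightly, we may assume that iterating $\beta\mapsto\beta'$ never gives exactly $1$. Assume $(H_\beta)$, write $\gamma=\gamma(\beta)$, and note that
\begin{equation}\label{exps}
 \beta'\le\min\{(1+\beta)\gamma,\ (1+\theta)\beta,\ \beta+\theta\},\qquad \frac1{1-\gamma}\ge1+\beta .
\end{equation}
Fix $p$, and put $w(y)=W_p(y,0)$ and $e_i=a_i(p)$.

\smallskip
\emph{Step 1: following the orbits.} Let $\rho$ be small. Follow $X_i$ from $(y,0)$ for a time $t$, where $|y|,|t|\lesssim\rho$. The horizontal position is $y+te_i+O(\rho^{1+\theta})$. The height satisfies $|\dot\zeta|\lesssim\rho^\beta+|\zeta|^\gamma$, so $|\zeta|\lesssim\rho^{1+\beta}$ by \eqref{exps}. Applying $(H_\beta)$ at the point $(y_1,0)$ gives
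\[
 |w(y_2)-w(y_1)|\lesssim|y_2-y_1|^\beta+(\rho^\beta|y_2-y_1|)^\gamma\qquad\text{for } |y_1|,|y_2|\lesssim\rho .
\]
Using these bounds and \eqref{exps}, we get
\[
 \dot\zeta(t)=W_p\cdot a_i=w(y+te_i)\cdot e_i+O(\rho^{\beta'}).
\]
On the other hand, $\ddot\zeta=g_i+O(\rho^\theta)$, where $g_i$ depends only on $p$. Therefore
\begin{equation}\label{korn}
 \big(w(y+te_i)-w(y)\big)\cdot e_i=g_it+O(\rho^{\beta'}).
\end{equation}

\emph{Step 2: Korn's identity.} For a smooth compactly supported kernel $\kappa$, write $\kappa_\rho=\rho^{1-n}\kappa(\cdot/\rho)$ and $\bar w=w*\kappa_\rho$. A derivative of $\kappa_\rho$ along $e_i$ has integral zero on each line parallel to $e_i$. So \eqref{korn} gives
\[
 \nabla(e_i\cdot\partial_{e_i}\bar w)=O(\rho^{\beta'-2})\qquad\text{for } |y|\lesssim\rho .
\]
The $e_i\otimes e_i$ span the symmetric tensors. Hence the same bound holds for the gradient of $s_{jl}=\frac12(\partial_j\bar w_l+\partial_l\bar w_j)$. From
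\[
 \partial_j\partial_l\bar w_r=\partial_js_{lr}+\partial_ls_{jr}-\partial_rs_{jl}
\]
we conclude that $D^2\bar w=O(\rho^{\beta'-2})$ for $|y|\lesssim\rho$.

A test function with vanishing moments of orders zero and one is a sum of second derivatives of test functions. Thus, if $\chi$ is an even bump function of integral one and $w_\rho=w*\chi_\rho$, then at $y=0$
\[
 |w_\rho-w_{\rho/2}|\lesssim\rho^{\beta'},\qquad|\nabla w_\rho-\nabla w_{\rho/2}|\lesssim\rho^{\beta'-1}.
\]
Sum over dyadic scales, and use $w(0)=0$ and the bound on $D^2w_\rho$. This gives
\begin{equation}\label{mean}
 w_\rho(y)=L_py+O(\rho^{\beta'})\qquad\text{for } |y|\lesssim\rho .
\end{equation}
Here $L_p=0$ if $\beta'<1$. If $\beta'>1$, then $L_p=\lim_{\rho\to0}\nabla w_\rho(0)$. This limit is uniform in $p$, so $L_p$ is continuous.

Now let $q=(y,0)$ and $\rho=|y|$. By \eqref{mean} at the center $q$, the value $W(q)$ is within $O(\rho^{\beta'})$ of the $\chi_\rho$-average of $W$ over the plane of $q$. On the support of this average, the planes of $p$ and $q$ are $O(\rho^{1+\beta})$ apart. The averages over the two planes therefore differ by $O(\rho^{(1+\beta)\gamma})$. It follows that
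\begin{equation}\label{horiz}
 W_p(y,0)=L_py+O(|y|^{\beta'}).
\end{equation}

\emph{Step 3: the vertical direction.} Suppose that $\beta'<1$. Let $q=(0,\zeta)$ and define $\rho$ by $|\zeta|=\rho^{1+\beta'-\theta/2}$. Apply \eqref{weak}, with $M$ in place of $A$, to $\chi_\rho(y)$ times smooth approximations of the indicator of the heights between $0$ and $\zeta$. Since $\int\nabla\chi_\rho=0$ and $a_i=e_i+O(\rho^\theta)$, this yields
\[
 \int\chi_\rho(y)\big[(W_p\cdot a_i)(y,\zeta)-(W_p\cdot a_i)(y,0)\big]dy=O(|\zeta|\rho^{\theta-1})=O(\rho^{\beta'}).
\]
By \eqref{horiz}, $W_p(y,0)=O(\rho^{\beta'})$. By $(H_\beta)$, $|W_p(q)|\lesssim|\zeta|^\gamma\le\rho^\beta$. So \eqref{horiz} at the center $q$ gives
\[
 W_p(y,\zeta)=W_p(q)+O(\rho^{\beta'}+\rho^{(1+\beta)\gamma}).
\]
Using \eqref{exps} again, we find that $|W_p(q)\cdot e_i|\lesssim\rho^{\beta'}=|\zeta|^{\gamma(\beta')}$ for all $i$. Together with \eqref{horiz}, this proves $(H_{\beta'})$.

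\smallskip
After finitely many steps we reach $\beta<1<\beta'$. Then $\beta>1-\theta/4$, and so $\gamma(\beta)>1/2$. The proposition follows from \eqref{horiz} and the second half of $(H_\beta)$.
\end{proof}

\section{The non-integrable case}

We begin with the elliptic estimate.

\begin{lemma}\label{elliptic}
Let $a_i$ be finitely many H\"older vector fields on an open subset of $\R^r$ that span $\R^r$ at each point. If $u$ is bounded and $|\int u\,a_i\cdot\nabla\psi|\lesssim\int|\psi|$ for all $i$ and all test functions $\psi$, then $u$ agrees almost everywhere with a continuous function.
\end{lemma}

\begin{proof}
Let $u^\rho(y)=u(p+\rho y)$. Freezing the $a_i$ at $p$ gives $\int u^\rho\,\partial_j\psi=O(\rho^\theta)$ for each fixed test function $\psi$, locally uniformly in $p$. Here $\theta$ is the H\"older exponent. A test function of mean zero is a divergence. So the mollifications of $u$ at scales $\rho$ and $\rho/2$ differ by $O(\rho^\theta)$, and they converge locally uniformly.
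\end{proof}

Proposition \ref{full} follows from this lemma, \eqref{weak} and Lemma \ref{open}. We now return to the setting of Section \ref{sec:reg}.

\begin{prop}\label{curved}
If some $L_p$ is not symmetric, then $A$ has zero or full measure.
\end{prop}

\begin{proof}
Work in a ball on which an entry of $L_p-L_p^T$ is bounded away from zero. In the sheared coordinates at $p$, put $u^\rho(y,\zeta)=1_A(\rho y,\rho^2\zeta)$ and
\[
 Y_j=\partial_{y_j}+(L_py)_j\,\partial_\zeta .
\]
By Proposition \ref{reg}, after this rescaling $\rho X_i$ becomes $\sum_j(e_i)_jY_j+O(\rho^\alpha)$ on bounded sets. So \eqref{weak} gives $\int u^\rho\,Y_j\psi=O(\rho^\alpha)$ for each test function $\psi$, with a bound that depends only on its support and its $C^1$ norm.

One of the brackets $[Y_j,Y_l]$ is a multiple of $\partial_\zeta$ by a constant bounded away from zero. Hence $\int u^\rho\,\partial_\zeta\psi=O(\rho^\alpha)$. The identity $\partial_{y_j}\psi=Y_j\psi-\partial_\zeta((L_py)_j\psi)$ gives the same bound for the other derivatives. Thus $\int u^\rho\psi=O(\rho^\alpha)$ whenever $\int\psi=0$.

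Fix a bump function $\chi$ of integral one and put $u_\rho(p)=\int u^\rho\chi$. These functions are continuous and satisfy $|u_\rho-u_{\rho/2}|\lesssim\rho^\alpha$. So they converge uniformly along dyadic scales.

It remains to identify the limit. If $q$ lies in the cylinder $|y|\lesssim\rho$, $|\zeta|\lesssim\rho^2$ at $p$, then $|W(q)-W(p)|\lesssim\rho$. So $p$ lies in a comparable cylinder at $q$. The averaging operators that define $u_\rho$ are therefore uniformly bounded on $L^1$. They converge to the identity on continuous functions, and hence on $L^1$. So $1_A$ agrees with a continuous function on a ball, and Lemma \ref{open} applies.
\end{proof}

\section{The integrable case}

In this section $L_p$ is symmetric for all $p$ in a ball $\mathcal B$ on which Proposition \ref{reg} holds. We construct the function $F_0$ of Proposition \ref{dich}. Since $W$ is not known to be Lipschitz in $z$, the theorem of Frobenius does not apply. We use the volume instead.

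A \emph{$V$-curve} is a Lipschitz curve with $\dot z=W\cdot\dot x$. Its \emph{length} is the length of its projection to $\R^{n-1}$. A path in $\R^{n-1}$ may have many lifts to $V$-curves with a given initial point, but it has a largest and a smallest one. A lift that starts lower stays below the largest, and a lift that starts higher stays above the smallest.

A \emph{$V$-loop} is a $V$-curve with closed projection. Its \emph{defect} is the vertical distance between its ends. By Proposition \ref{reg}, a $V$-loop of length $\rho$ starting at $p$ stays in $|\zeta|\lesssim\rho^2$. Its defect is thus
\[
 \Big|\oint L_py\cdot dy\Big|+O(\rho^{2+\alpha})=O(\rho^{2+\alpha}).
\]
Fix a large constant $K$ and a small $\rho_0$. Let $S<\infty$ be the least number such that the defect is at most $S\rho^{2+\alpha}$ for all $V$-loops of length $\rho\le\rho_0$ that start at distance at least $K\rho$ from $\partial\mathcal B$. We will show that $S=0$. The implied constants below do not depend on $S$, $K$ or $\rho_0$.

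\begin{lemma}\label{gap}
Let $p$ and $q$ lie on a vertical line, with difference of heights $\zeta$. Let two $V$-curves of length at most $h$ start at $p$ and $q$ and end on a common vertical line, with difference of heights $\zeta'$. Then
\[
 |\zeta'-\zeta|\lesssim h^\theta|\zeta|+Sh^{2+\alpha},
\]
provided that the definition of $S$ covers the loops of length $O(h)$ starting within $O(h)$ of $p$.
\end{lemma}

\begin{proof}
We may take $\zeta>0$. If $h\le\zeta$, then H\"older continuity of $W$ gives $|\zeta'-\zeta|\lesssim h\zeta^\theta\le h^\theta\zeta$. So assume that $h>\zeta$, and write $\epsilon(s)=Ss^{2+\alpha}$.

Let $\varphi_p(x)$ be the final height of the largest lift from $p$ of the segment $[x_p,x]$. Define $\varphi_q$ in the same way, and put
\[
 \psi=\varphi_q-\varphi_p\ge0,\qquad R=\{\varphi_p(x)<z<\varphi_q(x)\}.
\]
Every $V$-curve of length $O(s)$ from $p$ ends within $O(\epsilon(s))$ of the graph of $\varphi_p$, and likewise for $q$.

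Let $\zeta\le s\le h$ and $|y|\lesssim s$. Compose flows of the $X_i$, for times $O(s)$, to get a map $\Phi$ that moves the $x$-coordinate by $y+O(s^{1+\theta})$ on the $O(s)$-neighborhood of $p$. Its Jacobian is $1+O(s)$. Compare its orbits with the largest and smallest lifts of their projections. We see that, on this neighborhood, $\Phi^{\pm1}$ maps $R$ into its vertical $O(\epsilon(s))$-neighborhood. So $R$ is $\Phi$-invariant there, up to a set of volume $O(s^{n-1}\epsilon(s))$.

Let $\chi\ge0$ be an even bump function of integral one that is positive near $0$. Put $I(s)=\int\psi(x)\chi_s(x-x_p)\,dx$. Such maps $\Phi$ move any small ball of radius comparable to $s$ in the neighborhood to a ball near $x_p$. Hence the average of $\psi$ over the $O(s)$-ball about $x_p$ is $O(I(s)+\epsilon(s))$. Changing variables by $\Phi$ now gives
\begin{equation}\label{shift}
 \Big|\int\psi(x)\big[\kappa(x-x_p)-\kappa(x-x_p+y)\big]dx\Big|\lesssim s^\theta I(s)+\epsilon(s)
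\end{equation}
for $\kappa=\chi_s$ and for $\kappa=\chi_{2s}$. Averaging over $y$, we can compare both $I(s)$ and $I(2s)$ with the integral of $\psi$ against $\chi_s*\chi_{2s}$. Thus
\[
 |I(2s)-I(s)|\lesssim s^\theta I(s)+\epsilon(s).
\]
For $s\le\zeta$, the first paragraph gives $I(s)=\zeta(1+O(s^\theta))$. Summing over dyadic scales, we obtain
\begin{equation}\label{thick}
 I(h)=\zeta(1+O(h^\theta))+O(\epsilon(h)).
\end{equation}

Let $x'$ be the common endpoint of the projections of the two curves. Then $\zeta'=\psi(x')+O(\epsilon(h))$. Repeat the construction from the points over $x'$ on the graphs of $\varphi_p$ and $\varphi_q$. The new thickness function differs from $\psi$ by $O(\epsilon(h))$. So \eqref{thick}, applied to the new points, gives
\[
 \int\psi(x)\chi_h(x-x')\,dx=\psi(x')(1+O(h^\theta))+O(\epsilon(h)).
\]
The lemma follows from this, \eqref{shift} and \eqref{thick}.
\end{proof}

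\begin{lemma}\label{closed}
For suitable $K$ and $\rho_0$, we have $S=0$.
\end{lemma}

\begin{proof}
Take a $V$-loop of length $\rho$ as in the definition of $S$, and a large integer $N$. Contract its projection toward the initial point by the factors $j/N$, for $0\le j\le N$. Lift each of these loops from the same initial point, using the given lift for $j=N$.

Divide each loop into $N$ corresponding arcs. Join the division points of the $j$-th loop to those of the next one by segments, and lift these segments starting on the $j$-th lift. Arcs and segments have length at most $\rho/N$. Let $\zeta_i$ be the vertical gap between the end of the $i$-th lifted segment and the $(j+1)$-st lift. Then $\zeta_0=0$, and Lemma \ref{gap} gives
\[
 |\zeta_{i+1}|\le\big(1+C(\rho/N)^\theta\big)|\zeta_i|+CS(\rho/N)^{2+\alpha}.
\]
If $K$ and $N$ are large, all the loops used here are covered by the definition of $S$. If $N\rho_0^\theta\le1$, then $|\zeta_N|\lesssim NS(\rho/N)^{2+\alpha}$. Summing over $j$, the defect of the original loop is $O(SN^{-\alpha}\rho^{2+\alpha})$. So $S\le CN^{-\alpha}S$. Choose $N$ with $CN^{-\alpha}<1$, and then choose $\rho_0$.
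\end{proof}

\begin{proof}[Proof of Proposition \ref{dich}]
By Proposition \ref{curved}, we may assume that we are in the setting of this section. By Lemma \ref{closed}, short $V$-loops close up. So a neighborhood of the center of $\mathcal B$ is foliated by graphs $z=\varphi(x,c)$, with $\varphi(0,c)=c$ and $\nabla_x\varphi=W$. By Lemma \ref{gap}, the thickness $\psi=\varphi(\cdot,c')-\varphi(\cdot,c'')$ of the slab between two leaves satisfies
\begin{equation}\label{ratio}
 \psi(x')/\psi(x)=1+O(|x-x'|^\theta).
\end{equation}

We show that $\partial_c\varphi$ exists and is H\"older. Fix $(x,c)$ with $x$ small. There is a composition $\Phi$ of $n-1$ flows of the $X_i$ that takes $(0,c)$ to $(x,\varphi(x,c))$. Indeed, the horizontal displacement is a continuous function of the flow times and is tangent at $0$ to a linear isomorphism, so Brouwer's theorem applies. The map $\Phi$ preserves every leaf. It is bi-H\"older and has a H\"older Jacobian, with some uniform exponent $\eta$.

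Consider a slab with $|c'-c|,|c''-c|\le\delta$. Integrate $\chi_h(\cdot-x)$ over it and change variables by $\Phi$. Then replace the integrand by its value on the leaf $c$. The result is
\[
 \int\psi\,\chi_h(\cdot-x)=\int\psi\,\kappa+O(\delta^\eta h^{-n})\,|\psi(0)|.
\]
Here $\kappa\ge0$ is supported within $O(h^\eta)$ of $0$ and does not depend on the slab. By \eqref{ratio},
\[
 \frac{\psi(x)}{\psi(0)}=\int\kappa+O\big(h^{\theta\eta}+\delta^\eta h^{-n}\big).
\]
Take $h$ to be a small power of $\delta$. Then all difference quotients of $\varphi(x,\cdot)$ on $[c-\delta,c+\delta]$ agree up to a positive power of $\delta$. So $\partial_c\varphi$ exists and is H\"older in $c$. By \eqref{ratio}, it is positive and H\"older in $x$. Hence the coordinate $F_0=c$ is a $C^{1+\beta}$ submersion with kernel $V$.

Finally, apply \eqref{weak} to products of a function of $x$ and a function of $c$. For almost every $c$, the function $1_A\cdot\partial_c\varphi$ on the leaf $c$ satisfies the hypothesis of Lemma \ref{elliptic}. So $1_A$ is almost everywhere constant on almost every leaf, and $1_A=U\circ F_0$ almost everywhere for a Borel function $U$.
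\end{proof}

\section{Continuation of first integrals}

It remains to prove Proposition \ref{cont}. If $O'=M$, we extend $F$ along $\gamma$ by the holonomy of $\mathcal L$. Property (i) is then clear. Properties (ii) and (iii) follow from (U2) and the $u$-invariance of $A$. So assume that $n=3$, which means that $k=1$ and that transversals are surfaces.

We need two lemmas. The first says that the regularity of a function on a surface can be read off from its level curves, once these are parametrized by area.

\begin{lemma}\label{planar}
Let $\Psi(\sigma,c)$ be a homeomorphism from an open rectangle onto an open subset of $\R^2$. Suppose that it pulls area back to $J\,d\sigma\,dc$, with $J$ continuous and positive. Define $G$ by $G(\Psi(\sigma,c))=c$. Then $G$ is $C^1$ if and only if $\partial_\sigma\Psi$ exists and is continuous. In that case
\[
 \partial_\sigma\Psi=\pm J\cdot(\nabla G)^\perp\circ\Psi .
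\]
\end{lemma}

\begin{proof}
We use the following form of the change of variables formula. If a planar map is $C^1$ near the closure of a bounded open set and sends its boundary to a null set, then the integral of its Jacobian over the set equals the integral of its topological degree.

Let $\ell$ be a linear function. Suppose that $G$ is $C^1$, and let $Q=(\sigma_1,\sigma_2)\times(c_1,c_2)$ be a relatively compact subrectangle. The map $(\ell,G)$ sends $\Psi(\partial Q)$ into two lines and two continuous graphs. Computing its degree in the coordinates $(\sigma,c)$ gives
\[
 \int_{\Psi(Q)}d\ell\wedge dG=\pm\int_{c_1}^{c_2}\big[\ell\Psi(\sigma_2,c)-\ell\Psi(\sigma_1,c)\big]\,dc .
\]
Differentiating in $c_2$ and then in $\sigma_2$ gives the formula.

Conversely, suppose that $\partial_\sigma\Psi$ is continuous, and let $\chi$ be a test function. The same principle, applied to $(\chi,\ell)$, gives Green's formula
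\[
 \int_{\{G>c\}}d\chi\wedge d\ell=\pm\int\chi(\Psi(\sigma,c))\,\partial_\sigma\ell\Psi(\sigma,c)\,d\sigma .
\]
Integrating over $c$ shows that the distributional gradient of $G$ is the continuous function given by the formula.
\end{proof}

The second lemma says that three unstable curves that are evenly spaced over an interval remain evenly spaced. Fix a box and a past $\omega$. Write the plaque through $(0,\xi)$ as $y=g_t(\xi)$. We consider plaques that are defined over a fixed neighborhood of a compact interval $D$.

\begin{lemma}\label{remez}
Let $D_0\subset D$ be an interval and let $0<\beta\le\theta$. Suppose that $h$ is small and that for $t\in D_0$
\[
 |g_t(\xi_\pm)-g_t(\xi)|\lesssim h,\qquad|g_t(\xi_-)-2g_t(\xi)+g_t(\xi_+)|\lesssim h^{1+\beta}.
\]
Then $|g_t(\xi_-)-2g_t(\xi)+g_t(\xi_+)|\lesssim h^{1+\beta/2}$ for all $t\in D$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
Say that three unstable curves are \emph{$(a,b)$-aligned} at a point $q$ of the middle one if the other two contain points $q_\pm$ with
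\[
 |q_\pm-q|\le a,\qquad|q_--2q+q_+|\le b .
\]
A diffeomorphism with $C^2$ norm at most $\Lambda$ turns this into $(C\Lambda a,\,C\Lambda(b+a^2))$-alignment. In a box we may also slide $q_\pm$ along their curves onto the slice through $q$. The two sliding times are $O(a)$ and their sum is $O(b)$. The directions of sliding are within $O(a^\theta)$ of the direction at $q$. So the new points are $(Ca,\,C(b+a^{1+\theta}))$-aligned.

Let $\varepsilon>0$ be small, and apply $f_\omega^{-l}$ with $l=\lceil\varepsilon\log(1/h)\rceil$. This map and its inverse have $C^2$ norm $O(h^{-C\varepsilon})$, where $C$ does not depend on $\varepsilon$. The image of the middle plaque lies in a box. There it is a graph over an interval $D'$ of length $O(h^{\varepsilon'})$, for some $\varepsilon'>0$. By bounded distortion, the subinterval $D_0'$ that corresponds to $D_0$ takes up a definite proportion of $D'$.

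Let $\bar g$ and $\bar g_\pm$ be the functions whose graphs are the three leaves in this box. On $D_0'$ we have
\[
 |\bar g_\pm-\bar g|\lesssim h^{1-C\varepsilon},\qquad|\bar g_--2\bar g+\bar g_+|\lesssim h^{1+\beta-C\varepsilon}.
\]
By (U1) and Taylor's theorem, each of the three functions is within $O(h^2)$ on $D'$ of a polynomial of degree at most $2/\varepsilon'$. For polynomials of bounded degree, the supremum over $D'$ is bounded by a constant times the supremum over $D_0'$. So both estimates hold on all of $D'$.

Apply $f^l$ and slide back onto the slices. This gives the bound $O(h^{1+\beta-C\varepsilon})$ over $D$, with a larger $C$. Choose $\varepsilon$ so that $C\varepsilon\le\beta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
We may assume that $p$ lies in the slice $t=0$ and that $\gamma$ lies over the interior of $D$, in a plaque of $\W_\omega$. By (iii), choose a parametrization $\Psi$ of a small neighborhood of $p$ in this slice. Choose an interval $D_0$ about $0$ such that the plaques through this neighborhood stay in the domain of $F$ over $D_0$. Put
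\[
 \Psi_t=g_t\circ\Psi,\qquad\widetilde F_\omega(t,\Psi_t(\sigma,c))=c .
\]
The function $\widetilde F_\omega$ is defined on a neighborhood of $\gamma$, and it agrees with $F$ over $D_0$. It satisfies (ii) and (iii), by (U2) and the $u$-invariance of $A$. We must prove (i).

\smallskip
\emph{Regularity.} The map $(t,\sigma,c)\mapsto(t,\Psi_t(\sigma,c))$ is bi-H\"older, and the Jacobian $J_t$ of $\Psi_t$ is positive and jointly H\"older. For $t\in D_0$, Lemma \ref{planar} applies with $G=F(t,\cdot)$. It shows that $\partial_\sigma\Psi_t$ exists and is uniformly $\beta$-H\"older, for some $0<\beta\le\theta$.

So the plaques through $\Psi(\sigma,c)$ and $\Psi(\sigma\pm h,c)$ satisfy the hypothesis of Lemma \ref{remez}. For all $t\in D$, we obtain
\[
 |\Psi_t(\sigma-h,c)-2\Psi_t(\sigma,c)+\Psi_t(\sigma+h,c)|\lesssim h^{1+\beta/2}.
\]
Hence $\Psi_t$ is uniformly $C^{1+\beta/2}$ in $\sigma$, on a slightly smaller rectangle. Its difference quotients at scale $h$ approximate $\partial_\sigma\Psi_t$ to within $O(h^{\beta/2})$. Since $\Psi_t$ is jointly H\"older in $(t,\sigma,c)$, so is $\partial_\sigma\Psi_t$.

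By the other direction of Lemma \ref{planar}, $\nabla_y\widetilde F_\omega$ exists and is jointly H\"older in $(t,y)$. The function $\widetilde F_\omega$ is constant along plaques, so $\partial_t\widetilde F_\omega=-\nabla_y\widetilde F_\omega\cdot\partial_tg_t$. Thus $\widetilde F_\omega$ has a H\"older derivative.

The same construction defines $\widetilde F_{\omega'}$ for all pasts $\omega'$ near $\omega$, with uniform bounds. As $\omega'\to\omega$, these functions converge locally uniformly to $\widetilde F_\omega$. By the uniform bounds, they converge in $C^1$.

\smallskip
\emph{The derivative vanishes on $V$.} The lift of $m$ to $M_f$ is an invariant measure of full support, and $O'$ has full measure. By Poincar\'e recurrence, the past of almost every orbit returns infinitely often to some compact subset of $O'$. Backward iterates contract unstable manifolds, and $f(O')\subset O'$. So the entire unstable manifold of such an orbit lies in $O'$. Therefore the pairs $(q',\omega')$ whose plaque lies in $O'$ are dense.

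For such a pair, the $\W_{\omega'}$-plaques near that of $q'$ lie in leaves of $\mathcal L$. Over $D_0$, the function $F$ is locally constant on the leaves of $\mathcal L$. Near $q'$, the function $\widetilde F_{\omega'}$ is thus obtained from $F$ by the holonomy of $\mathcal L$ along the plaque. So $d\widetilde F_{\omega'}(q')$ vanishes on $E_{\omega''}(q')$ for every past $\omega''$.

Now let $q$ be any point of the domain of $\widetilde F_\omega$, and let $(q',\omega')\to(q,\omega)$ through such pairs. By the $C^1$ convergence and the continuity of each $E_{\omega''}$, the derivative $d\widetilde F_\omega(q)$ vanishes on $V(q)$. This proves (i).
\end{proof}

\begin{thebibliography}{RHRHU08}

\bibitem[ABW09]{ABW} A.~Avila, J.~Bochi and A.~Wilkinson, Nonuniform center bunching and the genericity of ergodicity among $C^1$ partially hyperbolic symplectomorphisms, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 931--979.

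\bibitem[ACW21]{ACW} A.~Avila, S.~Crovisier and A.~Wilkinson, $C^1$ density of stable ergodicity, \emph{Adv. Math.} 379 (2021).

\bibitem[And26]{And} M.~Andersson, Stably ergodic endomorphisms with positive Lyapunov exponents, arXiv:2610.17000.

\bibitem[Ano67]{Anosov} D.~V.~Anosov, Geodesic flows on closed Riemannian manifolds of negative curvature, \emph{Trudy Mat. Inst. Steklov.} 90 (1967).

\bibitem[BDP02]{BDP} K.~Burns, D.~Dolgopyat and Ya.~Pesin, Partial hyperbolicity, Lyapunov exponents and stable ergodicity, \emph{J. Stat. Phys.} 108 (2002), 927--942.

\bibitem[BP74]{BP74} M.~I.~Brin and Ya.~B.~Pesin, Partially hyperbolic dynamical systems, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 38 (1974), 170--212.

\bibitem[BW10]{BW10} K.~Burns and A.~Wilkinson, On the ergodicity of partially hyperbolic systems, \emph{Ann. of Math.} 171 (2010), 451--489.

\bibitem[Cam63]{Cam} S.~Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di funzioni, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 175--188.

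\bibitem[Coo26]{Cooper} B.~Cooper, Stable ergodicity of expanding on average partially hyperbolic diffeomorphisms with two-dimensional center, arXiv:2610.24946.

\bibitem[He17]{He} B.~He, Accessibility of partially hyperbolic endomorphisms with 1D center-bundles, \emph{J. Appl. Anal. Comput.} 7 (2017), 334--345.

\bibitem[Hop39]{Hopf} E.~Hopf, Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung, \emph{Ber. Verh. S\"achs. Akad. Wiss. Leipzig} 91 (1939), 261--304.

\bibitem[HPS77]{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[HT25]{HT} A.~Hammerlindl and A.~Tyler, Ergodicity of partially hyperbolic endomorphisms, arXiv:2505.05620.

\bibitem[Jou88]{Jou} J.-L.~Journ\'e, A regularity lemma for functions of several variables, \emph{Rev. Mat. Iberoamericana} 4 (1988), 187--193.

\bibitem[MU25]{MU} F.~Micena and R.~Ures, On the ergodicity of rotation extensions of hyperbolic endomorphisms, arXiv:2502.18146.

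\bibitem[Prz76]{Prz} F.~Przytycki, Anosov endomorphisms, \emph{Studia Math.} 58 (1976), 249--285.

\bibitem[PS72]{PS72} C.~Pugh and M.~Shub, Ergodicity of Anosov actions, \emph{Invent. Math.} 15 (1972), 1--23.

\bibitem[PS96]{PS96} C.~Pugh and M.~Shub, Stable ergodicity and partial hyperbolicity, \emph{Pitman Res. Notes Math. Ser.} 362 (1996), 182--187.

\bibitem[PS00]{PS00} C.~Pugh and M.~Shub, Stable ergodicity and julienne quasi-conformality, \emph{J. Eur. Math. Soc.} 2 (2000), 1--52.

\bibitem[PSW97]{PSW} C.~Pugh, M.~Shub and A.~Wilkinson, H\"older foliations, \emph{Duke Math. J.} 86 (1997), 517--546.

\bibitem[QXZ09]{QXZ} M.~Qian, J.-S.~Xie and S.~Zhu, \emph{Smooth Ergodic Theory for Endomorphisms}, Lecture Notes in Math. 1978, Springer, 2009.

\bibitem[RHRHU08]{RHRHU} F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz and R.~Ures, Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle, \emph{Invent. Math.} 172 (2008), 353--381.

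\bibitem[Tsu05]{Tsu} M.~Tsujii, Physical measures for partially hyperbolic surface endomorphisms, \emph{Acta Math.} 194 (2005), 37--132.

\bibitem[TZ23]{TZ} M.~Tsujii and Z.~Zhang, Smooth mixing Anosov flows in dimension three are exponentially mixing, \emph{Ann. of Math.} 197 (2023), 65--158.

\end{thebibliography}

\end{document}
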